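\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\R{\mathbb{R}}
\def\rP{\mathbb{P}}
\def\sY{{\mathsf Y}}
\def\sU{{\mathsf U}}
\def\sA{{\mathsf A}}
\def\cS{{\mathcal S}}
\def\by{{\bf y}}
\def\bu{{\bf u}}
\def\ba{{\bf a}}
\def\ug{\underline{\gamma}}
\def\eps{\varepsilon}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}
\title{Finite Model Approximations in Decentralized Stochastic Control:
Convergence without Static Reduction and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saldi, Y\"uksel, and Linder proved, without a rate, that finite models obtained by quantization are asymptotically optimal for a class of teams admitting a static reduction. We extend this result to sequential teams with weakly continuous measurement kernels, and we quantify it for smooth teams of quadratic growth with Gaussian measurement noise. For every information pattern, uniform quantizers with step $h$ and range $L$ lose at most $C(h^2+L^{-2\delta})$, where $\delta>0$ is explicit. Optimal policies are not assumed to be regular, or even to exist. The order $h^2$ cannot be improved, and no exponent $\delta$ works for all such teams. For Witsenhausen's counterexample and every nontrivial Gaussian relay channel problem, the loss with $n$ levels has exact order $(\log n)/n^2$ for uniform quantizers and $1/n^2$ for arbitrary quantizers. An explicit grid attains the latter order.
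\end{abstract}

\section{Introduction}

Team decision theory, founded by Marschak \cite{Mar} and Radner \cite{Rad}, concerns agents who minimize a common cost on the basis of different information. Witsenhausen's counterexample \cite{Wit68} shows that optimal policies can be nonlinear even in the linear quadratic Gaussian (LQG) case. One therefore looks for approximations with guaranteed performance.

Saldi, Y\"uksel, and Linder \cite{SYL} showed that quantizing observations and actions gives finite models whose solutions are asymptotically optimal; see also \cite[Section 6]{SY}. They assume a continuous cost, convex action spaces, locally compact observation spaces, and several integrability conditions. Dynamic teams are handled through a static reduction \cite{Wit88}. Hogeboom-Burr and Y\"uksel \cite{HY} later proved that, for bounded continuous costs and convex Euclidean action spaces, adding a little measurement noise creates a static reduction and hardly changes the optimal cost. They point out that this widens the scope of \cite{SYL}. These results do not say how fine a model must be. It is suggested in \cite{SYL} that rates would follow from smoothness of optimal policies. However, optimal policies for Witsenhausen's counterexample can have jumps \cite{QSDL}.

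The quantitative results known to us concern particular problems. Gnecco, Sanguineti, and Gaggero \cite{GSG} treat static teams with smooth optimal policies. For Witsenhausen's counterexample, the error bound of \cite{GS} depends on the unknown optimal policy. In the transport formulation of Wu and Verd\'u \cite{WV}, one can restrict the first agent to finitely many actions and leave the second unquantized. Explicit error bounds are known for that approximation; see the account in \cite[Section 1.1]{QSDL}. Quartz, Shevchenko, De Sterck, and Liu \cite{QSDL} also certify the optimal cost to high precision at the classical parameter values. Our aim is to obtain rates for general nonclassical information patterns, together with matching lower bounds.

We borrow several ideas from other fields. The tail estimate for near optimal policies follows the higher integrability argument of Gehring \cite{Geh}, used for variational problems by Giaquinta and Giusti \cite{GG}. Reconstruction of a quantized observation by a triangular kernel comes from the comparison of statistical experiments; see Carter \cite{Car}. Unbiased random rounding and companding are classical \cite{GN}, and the order $(\log n)/n^2$ is known for uniform quantization of a single Gaussian variable \cite{HN}. Our example of slow convergence was suggested by Meyers' example for elliptic equations \cite{Mey} and by the electronic mail game \cite{Rub}.

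{\bf Contributions of the paper.}
(i) We identify the limit of the finite model costs for sequential teams with weakly continuous kernels and upper semicontinuous, possibly unbounded, costs. Static reduction, convexity, and local compactness are not needed (Theorem~\ref{thm:conv}).
(ii) Under Gaussian measurement noise we prove an error bound of second order in the step size, and hence a polynomial rate in the number $n$ of levels, for every information pattern. For a class of LQG teams that we call decoupled, the rate is $(\log n)/n^2$ on uniform grids and $1/n^2$ on an explicit nonuniform grid (Theorem~\ref{thm:rate}).
(iii) We prove matching lower bounds (Theorem~\ref{thm:lower}), and show that the general polynomial rate has no universal exponent (Theorem~\ref{thm:slow}).
(iv) We obtain the exact orders for the two applications in \cite{SYL} (Theorem~\ref{thm:wit}).

Section~\ref{sec:model} describes the model, and Section~\ref{sec:conv} proves convergence. Upper and lower bounds on the error are given in Sections~\ref{sec:rate} and~\ref{sec:lower}. Section~\ref{sec:wit} contains the applications, and Section~\ref{sec:end} states what remains open.

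\section{Sequential Teams and Their Finite Models}\label{sec:model}

We use Witsenhausen's intrinsic model \cite{Wit75} in the form given in \cite{SYL}. Nature draws $\omega$ from a probability space $(\Omega,{\cal F},\rP)$, and Agents $1,\ldots,N$ act in this order. Agent~$i$ observes $y^i\sim\eta^i(\,\cdot\,|\omega,\bu^{i-1})$, where $\bu^{i-1}=(u^1,\ldots,u^{i-1})$, and applies $u^i=\gamma^i(y^i)$ with $\gamma^i$ measurable. The observation and action spaces $\sY^i$ and $\sU^i$ are Borel subsets of complete separable metric spaces. For a measurable cost $c\ge0$, put
\[
J(\ug)=E[c(\omega,\by,\bu)],\qquad J^*=\inf_{\ug}J(\ug).
\]
A policy is $\eps$-optimal if $J(\ug)\le J^*+\eps$. The team is static if no $\eta^i$ depends on the actions. We write $E[X;S]$ for $E[X1_S]$.

When comparing policies, we realize the kernels as functions of the same independent uniform variables. Two trajectories then coincide until the first time the actions differ.

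A \emph{finite model} is specified by measurable quantizers $q^i:\sY^i\to\sY^i$ with finite range and by finite subsets of the $\sU^i$. With $q=(q^1,\ldots,q^N)$, its cost table is
\[
\hat c(\ba,\bu)=\int c(\omega,\by,\bu)\,1_{\{q(\by)=\ba\}}\prod_{i=1}^N\eta^i(dy^i|\omega,\bu^{i-1})\,\rP(d\omega).
\]
Let $\pi^i$ map the range of $q^i$ to the finite action set of Agent~$i$. Under the \emph{quantized policy} $\underline\pi\circ q$, the actions equal $\underline\pi(\ba)$ on the event $\{q(\by)=\ba\}$. Hence
\[
J(\underline\pi\circ q)=\sum_{\ba}\hat c(\ba,\underline\pi(\ba)).
\]
Minimizing this sum is a finite static team problem. Its optimal value is the true cost of its solution, so every bound below applies both to the value and to the computed policy. In \cite{SYL} the cost is sampled at the quantizer levels, whereas we integrate it over the cells. Under the hypotheses of \cite{SYL} the two versions agree asymptotically on compact action sets \cite[Lemma 3]{SYL}.

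\subsection{Auxiliary Results}

\begin{lemma}\label{lem:fatou}
Let probability measures $\mu_n$ converge weakly to $\mu$ on a separable metric space. Let $f_n,f$ be uniformly bounded measurable functions with $\limsup_n f_n(y_n)\le f(y)$ whenever $y_n\to y$. Then $\limsup_n\int f_n\,d\mu_n\le\int f\,d\mu$.
\end{lemma}

This follows from Skorokhod's representation theorem and Fatou's lemma. The next statement is a case of the two-constants theorem \cite[Section 4.3]{Ran}.

\begin{lemma}\label{lem:two}
There is an absolute constant $\theta_0\in(0,1)$ such that, if $f$ is entire, $\ell>0$, and $|f(w)|\le M$ for $|w|\le3\ell$, then
\[
\max_{[-\ell/2,\ell/2]}|f|\le M^{1-\theta_0}\Bigl(\max_{[\ell,2\ell]}|f|\Bigr)^{\theta_0}.
\]
\end{lemma}

Here $\theta_0$ is the minimum over $[-1/2,1/2]$ of the harmonic measure of $[1,2]$ in the domain $\{|w|<3\}\setminus[1,2]$.

\section{Approximation of General Sequential Teams}\label{sec:conv}

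In this section we work under the following conditions.

\begin{assumption}\label{as:weak}\mbox{}
\begin{itemize}
\item[(a)] For each $\omega$ and $i$, the kernel $\eta^i(\,\cdot\,|\omega,\bu^{i-1})$ is weakly continuous in $\bu^{i-1}$.
\item[(b)] For each $\omega$, the cost is upper semicontinuous in $(\by,\bu)$.
\item[(c)] For each compact $G=\prod_iG^i\subset\prod_i\sU^i$ there is an integrable $w_G$ with $c(\omega,\by,\bu)\le w_G(\omega)$ for all $\by$ and all $\bu\in G$.
\end{itemize}
\end{assumption}

Let $J^{\rm c}$ be the infimum of $J$ over policies whose range lies in a compact set. No finite model has a value below $J^{\rm c}$. We first give conditions under which this restriction costs nothing. Case (ii) is the argument of \cite[Lemma 2]{SYL}.

\begin{proposition}\label{prop:compact}
We have $J^{\rm c}=J^*$ in each of the following cases.
\begin{itemize}
\item[(i)] The cost is bounded by an integrable function $W(\omega)$.
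\item[(ii)] The team is static, and in any policy of finite cost each agent can switch to some constant action while keeping the cost finite.
\item[(iii)] The action spaces are Euclidean spaces, and $|\bu|^p\le A(c+W)$ and $c\le A(|\bu|^p+W)$ for some $A,p>0$ and some integrable $W(\omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $J(\ug)<\infty$. The law of each $u^i$ is tight. In case (i), replace each action outside a large compact set by a fixed action. The trajectory changes only on an event $S$ of small probability, and the cost grows by at most $E[W;S]$.

In case (ii), do this for one agent at a time, using the constant action in the hypothesis. Each increase is at most the integral of a fixed integrable function over an event of small probability.

In case (iii), replace $u^i$ by $0$ when $|u^i|>t$. With $S=\{\max_i|u^i|>t\}$, the increase is at most $A\,E[N^{p/2}t^p+W;S]$. This tends to zero as $t\to\infty$, because $E|\bu|^p<\infty$.
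\end{proof}

Call a randomized policy $\kappa^i$ \emph{regular} if it takes values in a finite set $\sA^i$ and $\kappa^i(a|\,\cdot\,)$ is continuous for each $a\in\sA^i$.

\begin{proposition}\label{prop:regular}
Suppose Assumption~\ref{as:weak} holds. For every $\eps>0$ there are regular policies $\underline\kappa=(\kappa^1,\ldots,\kappa^N)$ with $J(\underline\kappa)\le J^{\rm c}+\eps$.
\end{proposition}

\begin{proof}
Take $\ug$ with range in a compact $G=\prod_iG^i$ and $J(\ug)\le J^{\rm c}+\eps/2$. We replace its components in the order $N,\ldots,1$, each at an arbitrarily small loss.

Suppose the agents $j>i$ already use regular policies with $\sA^j\subset G^j$. For histories $z^j=(y^1,u^1,\ldots,y^j,u^j)$, define $V_N=c$ and, for $j>i$,
\begin{equation}\label{eq:V}
V_{j-1}(\omega,z^{j-1})=\int\sum_{a\in\sA^j}\kappa^j(a|y)\,V_j(\omega,z^{j-1},y,a)\,\eta^j(dy|\omega,\bu^{j-1}).
\end{equation}
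By Lemma~\ref{lem:fatou} and induction, $V_i(\omega,\cdot)$ is upper semicontinuous and at most $w_G(\omega)$ on histories with actions in $G$. The current cost is $E[V_i(\omega,z^{i-1},y^i,\gamma^i(y^i))]$, and the law of $(\omega,z^{i-1},y^i)$ does not depend on $\gamma^i$. Rounding $\gamma^i$ to finer and finer finite nets of $G^i$ and applying Fatou's lemma, we may assume, at a small loss, that $\gamma^i$ takes values in a finite set $\sA^i\subset G^i$.

Let $e(y)=(1_{\{\gamma^i(y)=a\}})_{a\in\sA^i}$, and consider the finite measure $\nu(dy)=E[w_G;y^i\in dy]$. Approximate $e$ in $L^1(\nu)$ by a bounded continuous map, and compose this map with the Euclidean projection onto the probability simplex. The projection is a contraction that fixes $e(y)$. We obtain a regular $\kappa^i$ for which $\int\sum_a|\kappa^i(a|y)-e_a(y)|\,\nu(dy)$ is arbitrarily small. This integral bounds the change in cost.
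\end{proof}

Now consider finite models with quantizers $q^i_n$, action sets $\sU^i_n$, and optimal values $J^*_n$. We require that
\begin{equation}\label{eq:fine}
q_n^i(y_n)\to y\ \text{ whenever }y_n\to y\text{ in }\sY^i,
\qquad
\operatorname{dist}(u,\sU^i_n)\to0\ \text{ for all }u\in\sU^i.
\end{equation}
Such models always exist: take the first $n$ points of dense sequences and nearest neighbor quantizers. The observation quantizers of \cite{SYL} also satisfy \eqref{eq:fine}. We can now prove the main result of this section.

\begin{theorem}\label{thm:conv}
Under Assumption~\ref{as:weak} and \eqref{eq:fine}, $\lim_nJ_n^*=J^{\rm c}$. Thus the solutions of the finite models are asymptotically optimal if and only if $J^{\rm c}=J^*$, and in particular in each case of Proposition~\ref{prop:compact}.
\end{theorem}

\begin{proof}
Take $\underline\kappa$ from Proposition~\ref{prop:regular}. For each $a\in\sA^i$ choose $a_n\in\sU_n^i$ with $a_n\to a$. These points and their limits form a compact set $G^i$. Under $\underline\kappa_n$, let Agent~$i$ draw $a$ with probability $\kappa^i(a|q_n^i(y^i))$ and apply $a_n$. Define $V_j^n$ for this policy as in \eqref{eq:V}.

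If $y_n\to y$, then $\kappa^i(a|q^i_n(y_n))\to\kappa^i(a|y)$. Backward induction and Lemma~\ref{lem:fatou} therefore give $\limsup_nV_j^n(\omega,z_n)\le V_j(\omega,z)$ for histories $z_n\to z$ with actions in $G=\prod_iG^i$. Since $V_0^n\le w_G$, Fatou's lemma yields $\limsup_nJ(\underline\kappa_n)\le J(\underline\kappa)$.

Each agent acts once, so it can draw its action for every quantizer level in advance. Thus $J(\underline\kappa_n)$ is an average of costs of deterministic quantized policies, and $J^{\rm c}\le J_n^*\le J(\underline\kappa_n)$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{remark}
In a static team, or in a static reduction, one can include $\by$ in $\omega$. Assumption~\ref{as:weak} then asks only for upper semicontinuity in $\bu$ and for \cite[Assumption 2(d)]{SYL}, while Proposition~\ref{prop:compact}(ii) is \cite[Assumption 2(e)]{SYL}. Hence Theorem~\ref{thm:conv} covers the teams in \cite[Theorems 4--8]{SYL}. By case (iii), it also covers every LQG team whose cost is positive definite in the actions, including those in which actions are observed without noise.
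\end{remark}

\begin{remark}
Neither continuity condition can be dropped. Let $y^1$ be uniform on $[0,1]$. The cost $1_{\{u^1\ne y^1\}}$ violates only (b), and gives $J^*=0$ and $J_n^*=1$. Next let $s$ be an independent fair sign, $y^2=s1_{\{u^1=y^1\}}$, $\sU^2=\{\pm1\}$, and $c=1_{\{u^2\ne s\}}$. This violates only (a), and gives $J^*=0$ and $J_n^*\ge1/2$.
\end{remark}

\section{Rates of Convergence under Gaussian Measurement Noise}\label{sec:rate}

\subsection{The Model}

Consider scalar measurements $y_1,\ldots,y_m$ and actions $u^i\in\R^{d_i}$, $1\le i\le N$. Each list is indexed in temporal order, and the two are interleaved in a fixed way. With $z=(\by,\bu)$, let
\[
y_r=g_r(x,z)+v_r,\qquad u^i=\gamma^i(\by_{I_i}).
\]
Here $x$ is a random state, and the $v_r$ are centered Gaussian variables of positive variance, independent of each other and of $x$. The function $g_r$ involves only those coordinates of $z$ that precede $y_r$. The set $I_i$ is an \emph{arbitrary} set of measurements preceding $u^i$, so any pattern of memory and of measurement sharing is allowed. The cost is $c(x,z)\ge0$. This is a sequential team with $\omega=(x,v)$.

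\begin{assumption}\label{as:smooth}
There are a constant $K$ and a function $b(x)\ge1$ with $E[b^2]<\infty$ such that, for all $x$ and $z$:
\begin{itemize}
\item[(a)] $g(x,\cdot)$ and $c(x,\cdot)$ are twice continuously differentiable, and $\|\nabla g\|,\|\nabla^2g\|,\|\nabla^2c\|\le K$;
\item[(b)] $|g(x,0)|^2+c(x,0)\le b(x)$;
\item[(c)] $|\bu|^2\le K\bigl(c(x,z)+b(x)+|\by-g(x,z)|^2\bigr)$.
\end{itemize}
\end{assumption}

This assumption is in force throughout the section. From now on, $C$ denotes a positive constant that depends only on the team and may change from line to line. Put
\[
Z=\|\bu\|_\infty^2,\qquad W=b(x)+|v|^2.
\]
Bounding the $y_r$ one after another, and using (a)--(c), we find $A\ge1$, depending only on $K$ and the dimensions, such that on every trajectory
\begin{equation}\label{eq:A}
|\by|^2+c\le A(Z+W),\qquad Z\le A(c+W).
\end{equation}
In particular, the zero policy costs at most $A\,E[W]$, and $E[Z]\le C$ for all $1$-optimal policies.

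\begin{definition}
The team is a \emph{nondegenerate LQG team} if $x$ is a Gaussian vector, $g$ is linear, and $c$ is a nonnegative quadratic form which is positive definite in $\bu$ when written as a function of $(\omega,\bu)$. It is \emph{decoupled} if, moreover, on every trajectory
\begin{equation}\label{eq:dec}
c=c_0(\omega)+\sum_{i=1}^N|w^i-\zeta_i(\omega)|^2,\qquad w^i=B_iu^i+D_i\by_{I_i},
\end{equation}
where the $\zeta_i$ are linear, the $B_i$ and $D_i$ are matrices, and each $B_i$ is invertible.
\end{definition}

Nondegenerate LQG teams satisfy Assumption~\ref{as:smooth} with $b=C(1+|x|^2)$. Such a team is decoupled, for any information pattern, if its cost as a function of $(\omega,\bu)$ has no cross terms between different agents' actions. It is also decoupled, for any cost, if each agent measures the earlier actions up to errors that are linear in $\omega$, however large their variance. To see this, complete squares in the order $u^N,\ldots,u^1$, and substitute these measurements for the earlier actions.

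\subsection{Tails of Near Optimal Policies}

For a given policy let $H(t)=E[(Z-t)_+]$.

\begin{lemma}\label{lem:gehring}
Let $\delta=1/(3A^2)$. For $0\le\eps\le1$, every $\eps$-optimal policy satisfies $H(t)\le C(t^{-\delta}+\eps)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let all agents clip each action coordinate to $[-\sqrt t,\sqrt t]$. On $\{Z\le t\}$ the trajectory does not change. On $\{Z>t\}$ the new cost is at most $A(t+W)$, and the old cost is at least $Z/A-W$. Therefore
\[
-\eps\le E[At+2AW-Z/A;\,Z>t].
\]
Since $W\le t+W^2/t$, this gives
\[
H(t)\le E[Z;Z>t]\le 3A^2t\,\rP(Z>t)+C/t+A\eps.
\]
The function $H$ is Lipschitz, with $H'(t)=-\rP(Z>t)$ almost everywhere. Thus $(t^\delta H)'\le\delta t^{\delta-1}(C/t+A\eps)$. Integrating from $1$, and using $\delta<1$ and $H(1)\le C$, we get $t^\delta H(t)\le C+A\eps t^\delta$.
\end{proof}

\begin{lemma}\label{lem:dec}
In a decoupled team, every $\eps$-optimal policy satisfies $H(t)\le C(e^{-t/C}+\eps)$ for all $t>0$.
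\end{lemma}

\begin{proof}
Since $B_i$ is invertible, we may regard Agent~$i$ as choosing $w^i$. Put $t_i=4\cdot9^{N-i}t$, so that
\[
t_i/4=t+2\sum_{j>i}t_j.
\]
For $i=N,\ldots,1$ in turn, let Agent~$i$ replace $w^i$ by $0$ whenever $|w^i|^2>t_i$. Just before step $i$, the variables $w^1,\ldots,w^i$ are still those of the original policy, and the rule of each agent $j>i$ satisfies $|w^j|^2\le t_j$ everywhere.

Step $i$ changes the trajectory only on $S_i=\{|w^i|^2>t_i\}$. Let $W'=2\sum_j|\zeta_j|^2\le CW$. On $S_i$, by \eqref{eq:dec}, the cost increases by at most
\begin{align*}
|\zeta_i|^2-|w^i-\zeta_i|^2+\sum_{j>i}\bigl(2t_j+2|\zeta_j|^2\bigr)
&\le-\tfrac12|w^i|^2+2\sum_{j>i}t_j+W'\\
&\le-\tfrac14|w^i|^2+(W'-t)_+.
\end{align*}
The total expected increase is at least $-\eps$, and $W$ has a finite exponential moment. Hence
\[
\sum_iE[|w^i|^2;S_i]\le4\eps+4N\,E[(W'-t)_+]\le C(\eps+e^{-t/C}).
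\]
Solving successively for $u^1,\ldots,u^N$ shows that $Z\le C(W+\sum_i|w^i|^2)$. Thus $H(Ct)\le C(\eps+e^{-t/C})$, and the claim follows on rescaling $t$.
\end{proof}

To treat both cases together, let $\rho(t)=t^{-\delta}$ in general, and let $\rho(t)=e^{-t/C}$, with $C$ sufficiently large, for decoupled teams. Since $\rP(Z>t)\le2H(t/2)/t$, for $t\ge2$ and $\eps\le1$ every $\eps$-optimal policy satisfies
\begin{equation}\label{eq:rho}
\rP(Z>t)\le C(\rho(t)+\eps)/t,\qquad\text{and also}\qquad E[W;W>t]\le C\rho(t).
\end{equation}

\begin{proposition}\label{prop:bounded}
For every $T\ge2$ there is a policy $\ug_T$, with all action coordinates in $[-\sqrt T,\sqrt T]$, for which
\[
J(\ug_T)\le J^*+C\rho(T),\qquad \rP(Z>t)\le C\rho(t)/t\quad\text{for all }t\ge2.
\]
\end{proposition}

\begin{proof}
Take a $\rho(T)$-optimal policy and clip it at $\sqrt T$. If $Z$ refers to the policy before clipping, its value after clipping is at most $\min(Z,T)$. So the tail bound follows from \eqref{eq:rho}. The cost increases by at most
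\[
A\,E[T+W;Z>T]\le2AT\,\rP(Z>T)+A\,E[W;W>T]\le C\rho(T).\qedhere
\]
\end{proof}

\subsection{Discretization of the Observation and Action Spaces}

Let $(a_j)_{j\in\mathbb Z}$ be an increasing sequence, unbounded in both directions, with gaps at most $1$. Let
\[
\cS_j=\bigl[(a_{j-1}+a_j)/2,\ (a_j+a_{j+1})/2\bigr)
\]
be its nearest neighbor cells. Let $\Lambda_j$ be the function that is linear between consecutive grid points, equals $1$ at $a_j$, and vanishes at the other grid points. Then
\begin{equation}\label{eq:hat}
\sum_j\Lambda_j(t)=1,\qquad\sum_ja_j\Lambda_j(t)=t,\qquad\int\Lambda_j=|\cS_j|.
\end{equation}
We measure the resolution near $t$ by
\[
\Delta(t)=\max\bigl\{(a_{j+1}-a_{j-1})^2+|a_{j+1}-2a_j+a_{j-1}|:\ \Lambda_j(t)>0\bigr\}.
\]
The next lemma applies to merely measurable policies, because its proof differentiates only the cost and the noise density.

\begin{lemma}\label{lem:disc}
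Let $\ug$ have action coordinates bounded by $\sqrt T$. There is a policy $\ug'$ that depends only on the cells containing the measurements, whose action coordinates are grid points bounded by $\sqrt T+1$, and for which
\[
J(\ug')\le J(\ug)+C\,{\cal E}(\ug),\qquad
{\cal E}(\ug):=E_{\ug}\Bigl[(1+c)\,e^{C|v|}\sum_r\Delta(z_r)\Bigr].
\]
The sum runs over all coordinates of $z=(\by,\bu)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $v$, and put $F(x,z)=c(x,z)\phi(\by-g(x,z))$. By causality, under any policy $\ug'$ the conditional density of $\by$ given $x$ is $\phi(\by-g(x,\by,\ug'(\by)))$. Hence
\begin{equation}\label{eq:F}
J(\ug')=E\int F(x,\by,\ug'(\by))\,d\by.
\end{equation}

We choose $\ug'$ at random. For each measurement $r$ and each $j$, draw $s_{r,j}$ with density $\Lambda_j/|\cS_j|$. Every agent who observes $y_r\in\cS_j$ replaces it by $s_{r,j}$ and then applies its rule in $\ug$. Each resulting action coordinate $t$ is rounded to $a_j$ with probability $\Lambda_j(t)$, using one uniform variable per coordinate. All draws are independent and are made in advance. Each outcome is then a deterministic policy of the required form, so it suffices to bound the average cost.

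For a fixed measurement value $y$, its replacement $s$ has density
\[
\Psi(y,s)=\sum_j1_{\cS_j}(y)\Lambda_j(s)/|\cS_j|.
\]
By \eqref{eq:hat}, $\Psi(\cdot,s)$ is also a probability density in $y$. Its mean is
\[
s+\tfrac14\sum_j\Lambda_j(s)(a_{j+1}-2a_j+a_{j-1}).
\]
Average \eqref{eq:F} over the draws and use Tonelli's theorem to integrate over $\by$ first. The average cost equals
\begin{equation}\label{eq:avg}
E\int E_\xi\bigl[F(x,z+\xi)\bigr]\,d{\bf s},\qquad z=({\bf s},\ug({\bf s})).
\end{equation}
Here the first $m$ coordinates of $\xi$ are $y_r-s_r$, where $y_r$ has density $\Psi(\cdot,s_r)$. The remaining coordinates are the rounding errors, which have mean zero by \eqref{eq:hat}. Thus every coordinate satisfies
\begin{equation}\label{eq:xi}
|\xi_r|\le2,\qquad|E_\xi[\xi_r]|\le\Delta(z_r),\qquad E_\xi[\xi_r^2]\le\Delta(z_r).
\end{equation}

Put $v={\bf s}-g(x,z)$, and let $\|e\|_\infty\le2$. Since $c\ge0$ and $\|\nabla^2c\|\le K$, we have $|\nabla c|^2\le2Kc$. So $c$ and its first two derivatives at $z+e$ are bounded by $C(1+c(x,z))$. The argument of $\phi$ at $z+e$ differs from $v$ by at most $C$. So the Gaussian factor in $F$ and its first two derivatives at $z+e$ are bounded by $Ce^{C|v|}\phi(v)$. Taylor's formula and \eqref{eq:xi} give
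\[
E_\xi[F(x,z+\xi)]\le F(x,z)+C(1+c(x,z))\,e^{C|v|}\phi(v)\sum_r\Delta(z_r).
\]
As a function of ${\bf s}$, the factor $\phi(v)$ is the conditional density of the measurements under $\ug$. Substitution in \eqref{eq:avg} proves the lemma.
\end{proof}

A finite symmetric grid $a_{-k}<\cdots<a_k$ has $n=2k+1$ levels and range $L=a_k$. It defines a finite model in which each measurement is quantized to the nearest grid point and each action coordinate is a grid point. We use two grids.
\begin{itemize}
\item The \emph{uniform grid} is $a_j=jh$, so that $L=kh$. Its optimal value is denoted by $J^*_{n,h}$.
\item The \emph{tangent grid} is $a_j=\tan\bigl(\frac jk\arctan k^{1/4}\bigr)$, for $k\ge6$. Its optimal value is denoted by $J^*_{n,\tan}$.
\end{itemize}
The following theorem is our main result.

\begin{theorem}\label{thm:rate}
Suppose Assumption~\ref{as:smooth} holds, and let $0<h\le1$.
\begin{itemize}
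\item[(i)] With $\delta=1/(3A^2)$,
\[
0\le J^*_{n,h}-J^*\le C\bigl(h^2+L^{-2\delta}\bigr).
\]
For $h=k^{-\delta/(1+\delta)}$ the error is at most $Cn^{-2\delta/(1+\delta)}$.
\item[(ii)] For a decoupled LQG team,
\[
J^*_{n,h}-J^*\le C\bigl(h^2+e^{-L^2/C}\bigr).
\]
If $L$ is a sufficiently large fixed multiple of $\sqrt{\log n}$, the error is $O((\log n)/n^2)$.
\item[(iii)] For a decoupled LQG team, $J^*_{n,\tan}-J^*\le C/n^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Both grids contain $0$, so the zero policy gives the bounds when $L^2<10A$. Otherwise put $T=L^2/(5A)\ge2$. The gaps of the tangent grid are at most $\pi(1+\sqrt k)/(2k)\le1$. Extend either grid to $j\in\mathbb Z$ by repeating its outermost gap, and apply Lemma~\ref{lem:disc} to $\ug_T$.

The resulting policy $\ug'$ has $Z\le4T\le L^2$, so its actions belong to the finite grid. On $\{W\le T\}$, \eqref{eq:A} gives $|\by|^2\le L^2$. Passing the measurements through the finite quantizer therefore changes the trajectory only on $\{W>T\}$, where the new cost is at most $A(4T+W)\le5AW$. By \eqref{eq:rho} and Proposition~\ref{prop:bounded}, the value of the finite model is at most
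\[
J^*+C\rho\bigl(L^2/(5A)\bigr)+C\,{\cal E}(\ug_T).
\]

For the uniform grid, $\Delta=4h^2$. By Proposition~\ref{prop:bounded} and \eqref{eq:A}, the cost under $\ug_T$ has a moment of order $1+\delta/2$ that is bounded uniformly in $T$. H\"older's inequality gives ${\cal E}(\ug_T)\le Ch^2$. This proves (i) and (ii).

For the tangent grid, suppose $\Lambda_j(t)>0$. If $|j|<k$, every point of $[a_{j-1},a_{j+1}]$ is within $2$ of $t$. The identities $\tan'=1+\tan^2$ and $\tan''=2\tan\,(1+\tan^2)$ then give
\[
a_{j+1}-a_{j-1}\le C(1+t^2)/k,\qquad|a_{j+1}-2a_j+a_{j-1}|\le C(1+|t|^3)/k^2.
\]
These bounds also hold for $|j|\ge k$, where $|t|\ge L-1$ and the second difference vanishes. Hence $\Delta(t)\le C(1+t^4)/k^2$. In a decoupled team every moment of $Z+W$ under $\ug_T$ is bounded uniformly in $T$. So ${\cal E}(\ug_T)\le C/k^2$ by \eqref{eq:A}. Finally, $\rho(L^2/(5A))=e^{-\sqrt k/C}\le C/k^2$, which proves (iii).
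\end{proof}

\begin{remark}
The constant in (i) depends only on $K$, $E[b^2]$, the noise variances, and the dimensions, and it can be computed from the proof. The grid needed for a prescribed accuracy is thus known before any optimization is done. In particular, a finite model certifies a lower bound on $J^*$ as well as an upper bound.
\end{remark}

\section{Lower Bounds on the Approximation Error}\label{sec:lower}

\subsection{Sharpness of the Rates for LQG Teams}

We show that quantizing the last agent alone already causes losses of the orders in Theorem~\ref{thm:rate}(ii) and (iii).

\begin{assumption}\label{as:last}
The team is a nondegenerate LQG team. Agent~$N$ has a scalar action, $I_N=\{m\}$, and no other agent observes $y_m$. The infimum $J_0$ of $J$ over policies with constant $\gamma^N$ satisfies $J_0>J^*$.
\end{assumption}

Fix a policy of finite cost. After scaling the cost and completing the square in $u^N$, we can write
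\[
c=c_1+(u^N-\zeta)^2,\qquad y_m=s+v_m,\qquad\zeta=\zeta'+\chi v_m.
\]
Here $\chi$ is a constant, $(c_1,s,\zeta')$ does not depend on $\gamma^N$, and $(s,\zeta')$ is independent of $v_m$. Also $s^2+\zeta^2+\zeta'^2\le C(Z+W)$. With $\varphi$ the density of $v_m$, define
\[
p(y)=E[\varphi(y-s)],\qquad
p_1(y)=E\bigl[(\zeta'+\chi(y-s))\varphi(y-s)\bigr],\qquad
\mu=p_1/p.
\]
Then $p$ is the density of $y_m$ and $\mu(y)=E[\zeta|y_m=y]$. If Agent~$N$ switches to any rule $\psi$, the cost becomes
\begin{equation}\label{eq:proj}
J(\ug^{-N},\psi)=J(\ug^{-N},\mu)+\int(\psi-\mu)^2p\,dy.
\end{equation}

\begin{lemma}\label{lem:slope}
Under Assumption~\ref{as:last} there are $\eps_0,\sigma_0\in(0,1)$ and $R_0\ge1$ with the following property. For every $\eps_0$-optimal policy, there is an interval $I\subset[-R_0,R_0]$ of length $\sigma_0$ on which $p\ge\sigma_0$ and $|\mu'|\ge\sigma_0$.
\end{lemma}

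\begin{proof}
Let $D=J_0-J^*$ and $\eps_0<\min(1,D/2)$. All bounds below are uniform over $\eps_0$-optimal policies. Since $E[s^2+\zeta'^2]\le C$, the functions $p,p_1$ and their first two derivatives are bounded. By Chebyshev's inequality, $p$ is bounded away from zero on each compact interval. Hence $\mu$ and $\mu''$ are bounded on each compact interval.

Taking the constant rule $\psi=\mu(0)$ in \eqref{eq:proj} gives
\[
E[(\mu(y_m)-\mu(0))^2]\ge J_0-J(\ug)\ge D/2.
\]
On the other hand, Jensen's inequality and Lemma~\ref{lem:gehring} give, for $t,R\ge1$,
\[
E[(\mu(y_m)-\mu(0))^2;|y_m|>R]\le C\,E[Z+W;|y_m|>R]\le C\bigl(t^{-\delta}+\eps_0+t/R^2\bigr).
\]
Choose $t$, then $R$, and then $\eps_0$ so that the right side is at most $D/4$. Then $|\mu(y)-\mu(0)|\ge\sqrt D/2$ for some $|y|\le R$. So $|\mu'|\ge\sqrt D/(2R)$ at some point of $[-R,R]$. The bounds on $\mu''$ and $p$ give the claim with $R_0=R+1$.
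\end{proof}

\begin{theorem}\label{thm:lower}
Suppose Assumption~\ref{as:last} holds.
\begin{itemize}
\item[(i)] If $\gamma^N$ takes at most $n$ values, then $J(\ug)-J^*\ge1/(Cn^2)$.
\item[(ii)] For every uniform grid,
\[
J^*_{n,h}-J^*\ge C^{-1}\bigl(\min(h,1)^2+e^{-CL^2}\bigr).
\]
Consequently $\inf_{h>0}J^*_{n,h}-J^*\ge(\log n)/(Cn^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to consider $\eps_0$-optimal policies. By \eqref{eq:proj},
\begin{equation}\label{eq:loss}
J(\ug)-J^*\ge\int(\gamma^N-\mu)^2p\,dy.
\end{equation}
Suppose $\gamma^N$ takes $\nu$ values on the interval $I$ of Lemma~\ref{lem:slope}. The function $\mu$ is monotone on $I$, with slope at least $\sigma_0$ in absolute value. So the subset of $I$ where $\mu$ is within $\sigma_0^2/(4\nu)$ of one of these values has length at most $\sigma_0/2$. Thus \eqref{eq:loss} is at least $\sigma_0^6/(32\nu^2)$, which proves (i). On a uniform grid $\nu\le2+1/h$, and this gives the first term in (ii).

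For the second term, note that $\gamma^N$ equals a constant $a$ on $[L,\infty)$, with $|a|\le L$. Put $\ell=L+2R_0$ and
\[
f=p_1-ap=(\mu-a)p.
\]
For complex $w$ we have $|\varphi(w-s)|=\varphi(\operatorname{Re}w-s)\exp\{(\operatorname{Im}w)^2/(2E[v_m^2])\}$. Hence $f$ is entire, and $|f(w)|\le e^{C\ell^2}$ for $|w|\le3\ell$. By Lemma~\ref{lem:slope}, $|f|\ge\sigma_0^3/2$ at an endpoint of $I\subset[-\ell/2,\ell/2]$. Lemma~\ref{lem:two} now gives $\max_{[\ell,2\ell]}|f|\ge e^{-C\ell^2}$.

Since $|f'|\le C\ell$ on $\R$, after increasing $C$ we have $|f|\ge e^{-C\ell^2}$ on a subinterval of $[\ell,2\ell]$ of length $e^{-C\ell^2}$. As $p\le C$, \eqref{eq:loss} yields
\[
J(\ug)-J^*\ge\int_\ell^{2\ell}\frac{f^2}{p}\,dy\ge C^{-1}e^{-CL^2}.
\]
Finally, if $CL^2\le\log n$, then $e^{-CL^2}\ge1/n$. Otherwise $h^2\ge L^2/n^2\ge(\log n)/(Cn^2)$.
\end{proof}

\subsection{Absence of a Universal Exponent}

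One might expect the term $L^{-2\delta}$ in Theorem~\ref{thm:rate}(i) to be unnecessary when the state has light tails. This is false even for static linear quadratic teams. In the following example the agents track a bounded target, yet their optimal actions barely have more than two moments.

\begin{theorem}\label{thm:slow}
For every $\epsilon>0$ there is a static team of three agents satisfying Assumption~\ref{as:smooth}, with linear measurements, quadratic cost, and a state with a finite exponential moment, such that
\[
\inf_{h>0}J^*_{n,h}-J^*\ge C^{-1}n^{-\epsilon}\qquad\text{for all odd }n\ge3.
\]
\end{theorem}

\begin{proof}
\emph{The team.} Choose $\beta\in(1,2)$ so that $\nu:=\log4/\log\beta\le2+\epsilon$. Since $(1+\beta)(\beta+4)-9\beta=(2-\beta)^2>0$, we can choose $\alpha$ with
\[
\frac{3\beta}{\beta+4}<\alpha<\frac{1+\beta}3.
\]
For a positive integer $d$ put $\theta=4^{-1/d}$, $\lambda=\beta^{1/d}$, and $\tau=\sqrt{\log\lambda}$. Then $\theta\lambda^2<1$, and $\theta\lambda\to1$ as $d\to\infty$. Fix $d$ so large that the numbers $e_1,e_2$ defined by
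\begin{equation}\label{eq:e}
1+e_1=\theta\lambda\,\frac{\alpha(\beta+4)}{3\beta},\qquad
1+e_2=\theta\lambda\,\frac{1+\beta-\alpha}{2\alpha}
\end{equation}
are positive. Define the positive definite matrix $R$ by
\[
\bu^{\sf T}R\bu=(u^1-u^2-u^3)^2+e_1(u^1)^2+e_2(u^2)^2+e_2(u^3)^2.
\]
For each integer $r\ge0$, let ${\bf j}=(j_1,j_2,j_3)$ take each of the values
\[
(r,r,0),\qquad(r,0,r),\qquad(r+d,r,r)
\]
with probability $p_0\theta^r$, where $p_0=(1-\theta)/3$. The two masses at $(0,0,0)$ are added. Agent~$i$ observes $y_i=\tau j_i+v_i$, where $v_i$ has the standard Gaussian density $\varphi$. The cost is
\[
c=(\bu-R^{-1}{\bf t})^{\sf T}R\,(\bu-R^{-1}{\bf t}),\qquad{\bf t}=(t_1(j_1),t_2(j_2),t_3(j_3)),
\]
with bounded functions $t_i$ chosen below. The state $x=(\tau{\bf j},{\bf t})$ has a finite exponential moment, and Assumption~\ref{as:smooth} holds.

\emph{The optimal policy.} Let $(\alpha_1,\alpha_2,\alpha_3)=(1,\alpha,\alpha)$ and
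\[
\gamma^{i*}(y)=\alpha_i\exp(\tau y-\tau^2/2).
\]
The resulting action vector $\bu^*$ is square integrable because $\theta\lambda^2<1$. Moreover,
\[
E[u^{i*}|{\bf j}]=\alpha_i\lambda^{j_i},\qquad
\gamma^{i*}(y)\varphi(y-\tau r)=\alpha_i\lambda^r\varphi(y-\tau(r+1)).
\]
Therefore $E[(R\bu^*)_i|y_i=y]$, multiplied by the density of $y_i$, equals $\sum_{r\ge0}M_i(r)\varphi(y-\tau r)$, where
\[
M_i(r)=R_{ii}\alpha_i\lambda^{r-1}\rP(j_i=r-1)+\sum_{l\ne i}R_{il}\alpha_l\,E[\lambda^{j_l};j_i=r].
\]
These numbers are finite, and $\rP(j_i=r)>0$ for all $r\ge0$. Set $t_i(r)=M_i(r)/\rP(j_i=r)$. Then
\begin{equation}\label{eq:stat}
E[(R\bu^*-{\bf t})_i\,|\,y_i]=0,\qquad i=1,2,3.
\end{equation}
We check that the $t_i$ are bounded. For $r\ge d$ we have $\rP(j_1=r)=6p_0\theta^r$ and $\rP(j_2=r)=\rP(j_3=r)=2p_0\theta^r$. Hence, for $r>d$,
\begin{align*}
M_1(r)&=p_0(\theta\lambda)^r\Bigl[\frac{6(1+e_1)}{\theta\lambda}-\alpha\Bigl(2+\frac8\beta\Bigr)\Bigr]-2\alpha p_0\theta^r,\\
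M_2(r)=M_3(r)&=p_0(\theta\lambda)^r\Bigl[\frac{2\alpha(1+e_2)}{\theta\lambda}-(1+\beta-\alpha)\Bigr]+\alpha p_0\theta^r.
\end{align*}
Both brackets vanish by \eqref{eq:e}. So $t_1(r)=-\alpha/3$ and $t_2(r)=t_3(r)=\alpha/2$ for $r>d$, as required.

Expanding the cost and using \eqref{eq:stat}, every policy of finite cost satisfies
\[
J(\ug)-J(\ug^*)=E[(\bu-\bu^*)^{\sf T}R(\bu-\bu^*)]\ge C^{-1}E[(u^1-u^{1*})^2].
\]
In particular, $\ug^*$ is optimal.

\emph{The error.} Since $u^{1*}=\lambda^{j_1}\exp(\tau v_1-\tau^2/2)$ and $\theta=\lambda^{-\nu}$, we have $\rP(u^{1*}>s)\ge C^{-1}s^{-\nu}$ for $s\ge1$. If $h\le1$, a quantized policy has $|u^1|\le n$. Its loss is then at least
\[
C^{-1}n^2\,\rP(u^{1*}>2n)\ge C^{-1}n^{2-\nu}\ge C^{-1}n^{-\epsilon}.
\]
If $h>1$, then $|u^1-u^{1*}|\ge1/4$ on the event $\{1/4\le u^{1*}\le1/2\}$, which has positive probability. The loss is then at least $C^{-1}$.
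\end{proof}

\section{Witsenhausen's Counterexample and the Gaussian Relay Channel}\label{sec:wit}

Witsenhausen's counterexample is the team
\[
y_1=v_1,\qquad y_2=u^1+v_2,\qquad c=l(u^1-y_1)^2+(u^2-u^1)^2.
\]
The Gaussian relay channel problem \cite{LM} is the team
\[
y_1=x+v_1,\qquad y_i=u^{i-1}+v_i\ \ (2\le i\le N),\qquad c=(u^N-x)^2+\sum_{i<N}l_i(u^i)^2,
\]
where $x$ is a centered Gaussian variable. In both problems Agent~$i$ observes only $y_i$. The weights $l,l_i$ and the variances are arbitrary positive numbers.

If $J^*=E[x^2]$ in the relay problem, the zero policy is optimal and our finite models are exact. Otherwise we call the problem \emph{nontrivial}. Let $J^*_{[n]}$ be the infimum of $J$ over all policies in which each agent uses at most $n$ actions. This allows arbitrary partitions and arbitrary levels. We write $\asymp$ for equality up to positive factors bounded independently of $n$.

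\begin{theorem}\label{thm:wit}
For Witsenhausen's counterexample and for every nontrivial Gaussian relay channel problem, as $n\to\infty$ through odd values,
\[
\inf_{h>0}J^*_{n,h}-J^*\asymp\frac{\log n}{n^2},\qquad
J^*_{n,\tan}-J^*\asymp J^*_{[n]}-J^*\asymp\frac1{n^2}.
\]
\end{theorem}

\begin{proof}
Both are nondegenerate LQG teams. The relay cost has the form \eqref{eq:dec} with $D_i=0$. Witsenhausen's cost has this form because $u^2-u^1=u^2-y_2+v_2$. Thus Theorem~\ref{thm:rate} gives the upper bounds, since $J^*_{[n]}\le J^*_{n,\tan}$.

The lower bounds follow from Theorem~\ref{thm:lower} once $J_0>J^*$ is verified. In the relay problem $J_0=E[x^2]$, so this is nontriviality. In Witsenhausen's problem $J_0$ is attained by $u^2=0$ and $u^1=ly_1/(1+l)$. Under this policy $y_2$ is correlated with $u^1$, so replacing $u^2$ by $E[u^1|y_2]$ strictly lowers the cost.
\end{proof}

\section{Conclusion}\label{sec:end}

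Finite models converge under weak continuity, without a static reduction. Under Assumption~\ref{as:smooth} they converge at a polynomial rate for every information pattern, with an error of second order in the step size. For Witsenhausen's counterexample and the Gaussian relay channel, an explicit grid is optimal among all quantizers up to a constant factor, while uniform grids lose a further factor of order $\log n$.

We have not determined whether the rate $(\log n)/n^2$ holds for every nondegenerate LQG team. For teams that are not decoupled, our upper bound is the polynomial one in Theorem~\ref{thm:rate}(i). By Theorem~\ref{thm:slow}, a proof of the faster rate would have to use more about the state than a finite exponential moment.

\begin{thebibliography}{99}

\bibitem{Mar} J. Marschak, ``Elements for a theory of teams,'' \emph{Management Sci.}, vol. 1, pp. 127--137, 1955.

\bibitem{Rad} R. Radner, ``Team decision problems,'' \emph{Ann. Math. Statist.}, vol. 33, pp. 857--881, 1962.

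\bibitem{Wit68} H. S. Witsenhausen, ``A counterexample in stochastic optimum control,'' \emph{SIAM J. Control}, vol. 6, pp. 131--147, 1968.

\bibitem{SYL} N. Saldi, S. Y\"uksel, and T. Linder, ``Finite model approximations and asymptotic optimality of quantized policies in decentralized stochastic control,'' \emph{IEEE Trans. Autom. Control}, vol. 62, pp. 2360--2373, 2017. Statement numbers refer to the preprint arXiv:1511.04657.

\bibitem{SY} N. Saldi and S. Y\"uksel, ``Geometry of information structures, strategic measures and associated control topologies,'' arXiv:2010.07377.

\bibitem{Wit88} H. S. Witsenhausen, ``Equivalent stochastic control problems,'' \emph{Math. Control Signals Systems}, vol. 1, pp. 3--11, 1988.

\bibitem{HY} I. Hogeboom-Burr and S. Y\"uksel, ``Sequential stochastic control (single or multi-agent) problems nearly admit change of measures with independent measurements,'' arXiv:2111.15120.

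\bibitem{QSDL} T. Quartz, I. O. Shevchenko, H. De Sterck, and J. Liu, ``Optimal transport, signaling structure and global bounds for Witsenhausen's counterexample,'' arXiv:2612.29310.

\bibitem{GSG} G. Gnecco, M. Sanguineti, and M. Gaggero, ``Suboptimal solutions to team optimization problems with stochastic information structure,'' \emph{SIAM J. Optim.}, vol. 22, pp. 212--243, 2012.

\bibitem{GS} G. Gnecco and M. Sanguineti, ``New insights into Witsenhausen's counterexample,'' \emph{Optim. Lett.}, vol. 6, pp. 1425--1446, 2012.

\bibitem{WV} Y. Wu and S. Verd\'u, ``Witsenhausen's counterexample: A view from optimal transport theory,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2011.

\bibitem{Geh} F. W. Gehring, ``The $L^p$-integrability of the partial derivatives of a quasiconformal mapping,'' \emph{Acta Math.}, vol. 130, pp. 265--277, 1973.

\bibitem{GG} M. Giaquinta and E. Giusti, ``On the regularity of the minima of variational integrals,'' \emph{Acta Math.}, vol. 148, pp. 31--46, 1982.

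\bibitem{Car} A. V. Carter, ``Deficiency distance between multinomial and multivariate normal experiments,'' \emph{Ann. Statist.}, vol. 30, pp. 708--730, 2002.

\bibitem{GN} R. M. Gray and D. L. Neuhoff, ``Quantization,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, pp. 2325--2383, 1998.

\bibitem{HN} D. Hui and D. L. Neuhoff, ``Asymptotic analysis of optimal fixed-rate uniform scalar quantization,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, pp. 957--977, 2001.

\bibitem{Mey} N. G. Meyers, ``An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations,'' \emph{Ann. Scuola Norm. Sup. Pisa}, vol. 17, pp. 189--206, 1963.

\bibitem{Rub} A. Rubinstein, ``The electronic mail game: Strategic behavior under `almost common knowledge','' \emph{Amer. Econ. Rev.}, vol. 79, pp. 385--391, 1989.

\bibitem{Wit75} H. S. Witsenhausen, ``The intrinsic model for discrete stochastic control: Some open problems,'' \emph{Lecture Notes in Econ. and Math. Systems}, vol. 107, pp. 322--335, 1975.

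\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{LM} G. M. Lipsa and N. C. Martins, ``Optimal memoryless control in Gaussian noise: A simple counterexample,'' \emph{Automatica}, vol. 47, pp. 552--558, 2011.

\end{thebibliography}
\end{document}
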